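# Utility maximization on the real line: a necessary and sufficient condition for arbitrary semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a concave, possibly nonsmooth utility function finite on ℝ, an unbounded liability, and an arbitrary semimartingale price process. We replace the asymptotic elasticity hypothesis of Bouchard, Touzi and Zeghal by a condition that is necessary and sufficient for optimal strategies to exist under all bounded changes of beliefs. We also prove duality over σ-martingale measures with no integrability assumption on prices.

## 1. Introduction

Bouchard, Touzi and Zeghal [BTZ, Theorem 3.1] proved duality and existence of optimizers for the problem of maximizing $E\,U(x+H\cdot S_T-B)$ with nonsmooth $U$. They assume that $S$ is locally bounded, that $B$ is bounded, and that the conjugate of $U$ has finite asymptotic elasticity at $0$ and $\infty$. We call the last assumption (AE).

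### Best previous results

- Schachermayer [Sch] showed that (AE) is sharp as a condition on $U$ alone. For utilities on a half-line, Kramkov and Schachermayer [KS] found the sharp joint condition on utility and market: finiteness of the dual value function.
- Owen and Žitković [OZ] allow unbounded sub- and superhedgeable $B$, for locally bounded $S$ and smooth $U$. Assuming (AE), they characterize existence of an optimal strategy by existence of an equivalent local martingale measure of finite entropy.
- Biagini and Frittelli [BF2], Biagini, Frittelli and Grasselli [BFG], and Biagini and Černý [BC1] allow $S$ to lie σ-locally in the Orlicz space of $U$. The dual problem then involves singular functionals in general. In [BC1], (AE) is replaced by weaker sufficient conditions.
- Biagini and Černý [BC2] prove a general duality for *tame* strategies, whose maximal loss lies in that Orlicz space. Its dual optimizer need not be a σ-martingale measure. They construct optimal strategies under sufficient conditions.
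- Rásonyi [R] proves existence, without duality, for general $S$ and unbounded $B$. He assumes a doubling condition on the conjugate. For $U$ unbounded above he also needs a power bound and an extra moment condition, and asks whether the latter can be dropped.

### What is new

1. **A necessary and sufficient condition (Theorems 1 and 3).** Optimizers exist under all bounded changes of beliefs if and only if the pricing measures with finite entropy *at every scale* are dense. This holds for every semimartingale, with no elasticity assumption. To my knowledge, no such characterization was known on the real line, even for bounded $S$.
2. **Martingale duality for every semimartingale (Theorem 2).** The classical formula, with σ-martingale measures and no singular terms, holds with no integrability assumption on $S$, and an optimal strategy exists. Rásonyi's extra moment condition is not needed.
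3. **Two counterexamples (Section 7).** The Kramkov–Schachermayer condition is not sufficient on the real line. Theorem 2 is false for tame strategies, already with one asset, three periods and exponential utility.

## 2. Setting and results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfy the usual conditions, with $\mathcal F=\mathcal F_T$. Let $S$ be an $\mathbb R^d$-valued semimartingale. We absorb the initial capital into $B$ and identify measures $Q\ll P$ with their densities. We set $0\cdot\infty=0$, and $Ef=-\infty$ whenever $Ef^-=\infty$.

The function $U:\mathbb R\to\mathbb R$ is concave and nondecreasing, with
$$\lim_{z\to\infty}U(z)/z=0,\qquad \lim_{z\to-\infty}U(z)/z=\infty. \tag{1}$$
This is assumption (2.9) of [BTZ]. After a translation, $U(0)=0<U(\infty)$. Let $\bar z=\inf\{z:U(z)=U(\infty)\}\in(0,\infty]$. Define
$$V(y)=\sup_{z\in\mathbb R}(U(z)-zy),\qquad V_+(y)=\sup_{z\ge0}(U(z)-zy),$$
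$$\Phi(z)=-U(-z),\qquad \Psi(y)=\sup_{z\ge0}(zy-\Phi(z)).$$
On $\mathbb R_+$, the function $V_+$ is nonincreasing, $\Psi$ is finite and nondecreasing, and
$$V=\max(V_+,\Psi)\ge0. \tag{2}$$
Also $V$ is finite on $(0,\infty)$, and $|U(z)|\le\Phi(|z|)$ by concavity.

The Orlicz space $L^\Phi$ consists of the $X$ with $E\Phi(\lambda|X|)<\infty$ for some $\lambda>0$. Its heart $M^\Phi$ consists of those for which this holds for all $\lambda>0$. The spaces $L^\Psi$ and $M^\Psi$ are defined likewise, and all carry the Luxemburg norm. We have $(M^\Psi)^*=L^\Phi$ and $(M^\Phi)^*=L^\Psi$ [ES, Theorem 2.2.11]. Put
$$\mathcal M=\{Q\ll P:\ S\text{ is a }Q\text{-σ-martingale},\ dQ/dP\in L^\Psi\},$$
$$\mathcal H=\{H\in L(S):\ H\cdot S\text{ is a }Q\text{-supermartingale for all }Q\in\mathcal M\}.$$
Our no-arbitrage assumption is:

**(NA)** $\mathcal M$ contains a measure equivalent to $P$.

Closure and density of sets of measures always refer to the topology $\sigma(L^\Psi,L^\Phi)$. The closure $\overline{\mathcal M}$ is a convex set of probability densities. For any set $\mathcal Q$ of densities, write
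$$\mathcal Q_\infty=\{Z\in\mathcal Q:\ EV(yZ)<\infty\text{ for all }y>0\}.$$
The condition that replaces (AE) is:

**(★)** $\overline{\mathcal M}_\infty:=(\overline{\mathcal M})_\infty$ is dense in $\overline{\mathcal M}$.

Let $\Xi=\{\xi>0:\log\xi\in L^\infty\}$. Each $\xi\in\Xi$ defines beliefs $P_\xi=(\xi/E\xi)P$. Write $\xi_n\rightsquigarrow\xi$ if $\xi_n\to\xi$ a.s. and $\sup_n\|\log\xi_n\|_\infty<\infty$. Set
$$u(\xi,B)=\sup_{H\in\mathcal H}E[\xi\,U(H\cdot S_T-B)].$$

**Theorem 1.** *Assume (NA). The following are equivalent.*

- *(a) Condition (★) holds.*
- *(b) For all $\xi\in\Xi$ and $B\in L^\Phi$, we have $u(\xi,B)<\infty$ and the supremum is attained.*
- *(c) For all $\xi\in\Xi$, the value $u(\xi,0)$ is finite and attained.*
- *(d) $u(\cdot,0)$ is finite on $\Xi$, and $u(\xi_n,0)\to u(\xi,0)$ whenever $\xi_n\rightsquigarrow\xi$.*

*In this case, for all $B\in L^\Phi$,*
$$u(1,B)=\inf_{Y\in\mathbb R_+\overline{\mathcal M}}E[V(Y)-YB].$$

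**Theorem 2.** *Assume (NA), $\mathcal M\subset M^\Psi$ and $\mathcal M_\infty\neq\emptyset$. These hold in particular under (AE), if some equivalent σ-martingale density $Z$ has $EV(Z)<\infty$. Let $B$ be integrable under every $Q\in\mathcal M$. Then*
$$\max_{H\in\mathcal H}EU(H\cdot S_T-B)=\inf_{Y\in\mathbb R_+\mathcal M}E[V(Y)-YB]\in[-\infty,\infty).$$

We also state the result in the formulation of [BTZ]. Let $\mathcal X_b$ be the set of terminal values of integrals $H\cdot S$ that are bounded below by a constant. Let $\mathcal X_U(B)$ be the set of $(-\infty,\infty]$-valued $X$ such that $U(X_n-B)\to U(X-B)$ in $L^1$ for some $X_n\in\mathcal X_b$. The value $+\infty$ is allowed, as in the construction (5.8) of [BTZ].

**Theorem 3.** *Let $S$ be locally bounded and $\mathcal M\neq\emptyset$. Then $\overline{\mathcal M}=\mathcal M$. If (★) holds, then for every $B\in M^\Phi$ there are $Y_*$ and $X_*$ such that:*

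- *(i) $Y_*$ minimizes $E[V(Y)-YB]$ over $\mathbb R_+\mathcal M$.*
- *(ii) $X_*$ maximizes $EU(X-B)$ over $\mathcal X_U(B)$, and the two optimal values agree.*
- *(iii) $U(X_*-B)=V(Y_*)+Y_*(X_*-B)$ and $E[X_*Y_*]=0$.*
- *(iv) Under (NA), in particular if $Y_*>0$, one can take $X_*=H\cdot S_T$ with $H\in\mathcal H$. If $EY_*>0$, then $H\cdot S$ is a martingale under $(Y_*/EY_*)P$.*

*The same holds under every $P_\xi$. Conversely, if $E[\xi U(X)]$ attains its supremum over $\mathcal X_U(0)$ for every $\xi\in\Xi$, then (★) holds.*

**Remarks.**

1. Suppose $EV(yZ_0)<\infty$ for all $y>0$, and let $Z\in M^\Psi$ be a density. By (2), $(1-\varepsilon)Z+\varepsilon Z_0$ has the same property for $0<\varepsilon\le1$. So the hypotheses of Theorem 2 imply (★).

2. Under (AE), Lemma 2.3 and the proof of Lemma 5.1 in [BTZ] give $V(\lambda y)\le C_\lambda(1+y+V(y))$ for all $\lambda,y>0$. Hence $L^\Psi=M^\Psi$, and finite entropy at one scale implies it at every scale. The hypotheses of [BTZ, Theorem 3.1] therefore imply (★). Theorem 3 contains that theorem, apart from the degenerate case $\mathcal M=\emptyset$, where the value is $U(\infty)$.

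3. If $Z_0\in\mathcal M_\infty$ and $Z\in\mathcal M$, then $EV(\varepsilon Z+(1-\varepsilon)Z_0)<\infty$ for small $\varepsilon>0$. By (S3) below, $\mathcal H$ is then the usual class of strategies whose wealth is a supermartingale under all σ-martingale measures of finite entropy.

4. For unbounded $U$, Rásonyi assumes a doubling condition that gives $L^\Psi=M^\Psi$. He also assumes $U(z)\le c(1+z^\alpha)$ on $\mathbb R_+$ and $EZ^{-r}<\infty$ for some $r>\alpha/(1-\alpha)$ and some local martingale density $Z\in\mathcal M$. The critical exponent $r=\alpha/(1-\alpha)$ already gives $Z\in\mathcal M_\infty$, so Theorem 2 applies. His strategies are defined through local martingale measures, which makes no difference when $S\ge0$.

5. Necessity concerns the whole family of beliefs $P_\xi$. We do not claim that solvability for a single $P$ implies (★). Nor do we claim dual attainment in Theorems 1 and 2.

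We use two standard tools repeatedly.

**Fenchel duality.** Let $f$ be finite, convex and continuous on a Banach space, let $g$ be proper and convex, and suppose $\inf(f+g)$ is finite. Then $\inf(f+g)=\max_\ell[\inf(f+\ell)+\inf(g-\ell)]$, where $\ell$ ranges over the dual space.

**Convex combinations** [DS1, Lemma A1.1]. For nonnegative random variables $g_n$, there are $\tilde g_n\in\operatorname{conv}(g_n,g_{n+1},\dots)$ converging a.s. in $[0,\infty]$. The limit is finite if $(g_n)$ is bounded in $L^1$.

## 3. Superhedging

We recall some facts on σ-martingales, from [DS2, Section 2] and [AS]. A star denotes the running supremum of the norm up to time $T$.

- **(S1)** $S$ is a $Q$-σ-martingale if and only if, for some predictable $\varphi$ with values in $(0,1]$, the process $\varphi\cdot S$ is a $Q$-martingale with $(\varphi\cdot S)^*\in L^1(Q)$. Such martingales are stable under bounded predictable integrands.
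- **(S2)** If $Q$ is a σ-martingale measure, then $H\cdot S$ is a $Q$-supermartingale if and only if $(H\cdot S)^-$ is of class (D) under $Q$.
- **(S3)** Consequently, if $R\le cQ$ are σ-martingale measures and $H\cdot S$ is a $Q$-supermartingale, then it is an $R$-supermartingale.

We also need the following case of [DS2, Theorem 5.5].

- **(S4)** Let $w\ge1$ dominate $(\varphi\cdot S)^*$ for some bounded predictable $\varphi>0$. Suppose the set $\mathcal R$ of equivalent σ-martingale measures integrating $w$ is nonempty. If $X\ge-w$ and $E_RX\le0$ for all $R\in\mathcal R$, then there are $H\in L(S)$ and $a\ge0$ such that $H\cdot S_T\ge X$ and $H\cdot S_t\ge-aE_R[w\mid\mathcal F_t]$ for all $t$ and all $R\in\mathcal R$.

For $\tilde S=\varphi\cdot S$, let $\mathcal K(\tilde S)$ be the linear span of the variables $1_A(\tilde S^i_t-\tilde S^i_s)$ with $s<t$ and $A\in\mathcal F_s$.

**Lemma 4.** *Assume (NA). Given $Q_1,Q_2,\ldots\in\mathcal M$, there are an equivalent $Q\in\mathcal M$ and constants $c_n$ with $Q_n\le c_nQ$.*

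*Proof.* Add an equivalent $Q_0\in\mathcal M$ to the list, and choose $\varphi_n$ for $Q_n$ by (S1). With $A=\sum_i[S^i,S^i]$, define a finite measure on predictable sets by
$$\mu(D)=E\Big[(1+A_T)^{-1}\int_{(0,T]}1_D\,dA\Big].$$
Choose constants $k_n>0$ with $\mu(k_n\varphi_n<1)\le2^{-n}$. Put $\psi=1\wedge\inf_nk_n\varphi_n$ and $D=\{\psi=0\}$. By Borel–Cantelli, $\mu(D)=0$. The $Q_0$-martingale $(1_D\varphi_0)\cdot S$ thus has zero quadratic variation, and so $1_D\cdot S=0$.

Let $\varphi=\psi+1_D>0$. Under each $Q_n$, the process $\varphi\cdot S=\psi\cdot S$ is a martingale with integrable supremum. Choose $a_n>0$ with sum $1$ such that
$$\sum_n a_n\big(\|dQ_n/dP\|_\Psi+E_{Q_n}(\varphi\cdot S)^*\big)<\infty.$$
Then $Q=\sum_n a_nQ_n$ belongs to $\mathcal M$ by (S1). ∎

**Proposition 5.** *Assume (NA). If $X^-\in L^1(Q)$ and $E_QX\le0$ for all $Q\in\mathcal M$, then $X\le H\cdot S_T$ for some $H\in\mathcal H$.*

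Compare [BF1], where such claims are described by an abstract closure.

*Proof.* Let $\mathbb T\subset[0,T]$ be countable and dense, with $T\in\mathbb T$. Choose equivalent $Q_n\in\mathcal M$ such that
$$\sup_nE_{Q_n}[X\mid\mathcal F_t]=\operatorname*{ess\,sup}_{R\in\mathcal M,\ R\sim P}E_R[X\mid\mathcal F_t],\qquad t\in\mathbb T. \tag{3}$$
Take $Q$ from Lemma 4, and $\tilde S=\varphi\cdot S$ from (S1) for $Q$.

The variable $X$ lies in the $L^1(Q)$-closure of $\mathcal K(\tilde S)-L^1_+(Q)$. Otherwise Hahn–Banach gives a bounded $g\ge0$ with $E_Qg=1$ and $E_Q[gX]>0$ that annihilates $\mathcal K(\tilde S)$. Then $gQ\in\mathcal M$, contradicting the hypothesis.

Choose $X_n\le k_n\in\mathcal K(\tilde S)$ with $\sum_nE_Q|X_n-X|<\infty$, and put
$$w=1+\tilde S^*+|X|+\sum_n|X_n-X|\in L^1(Q).$$
If an equivalent σ-martingale measure $R$ integrates $w$, then $\tilde S$ is an $R$-martingale by (S2). Hence $E_RX=\lim E_RX_n\le0$. By (S4) and (S2), there is $H$ such that $H\cdot S_T\ge X$ and $H\cdot S$ is a $Q$-supermartingale.

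By (S3), $H\cdot S$ is a supermartingale under every $Q_n$. By (3) and right-continuity, $H\cdot S_t\ge E_R[X\mid\mathcal F_t]$ for all $t$ and every equivalent $R\in\mathcal M$. So $H\cdot S$ is an $R$-supermartingale by (S2). For general $R\in\mathcal M$, apply this to $(R+Q)/2$ and use (S3). ∎

## 4. Sufficiency

Let $Y\ge0$ satisfy $E[Y|B|]<\infty$, $E[YX^-]<\infty$ and $E[YX]\le0$. The inequality $U(X-B)\le V(Y)+Y(X-B)$ gives weak duality:
$$EU(X-B)\le E[V(Y)-YB]. \tag{4}$$

The next lemma is a variant of compactness arguments in [KS] and [BC1].

**Lemma 6.** *Let $Z_0$ be a density with $EV(yZ_0)<\infty$ for all $y>0$. Let $X_n\in L^\Phi$ satisfy $\sup_nE[Z_0X_n]<\infty$ and $\inf_nEU(X_n)>-\infty$. Then there are $\tilde X_n\in\operatorname{conv}(X_n,X_{n+1},\dots)$ converging a.s. to a $(-\infty,\infty]$-valued $\hat X$, with the following properties:*

- *$(U(\tilde X_n)^+)$ is uniformly integrable, and $\hat X^-\in L^\Phi$;*
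- *$EU(\hat X)\ge\limsup EU(\tilde X_n)\ge\liminf EU(\tilde X_n)\ge\liminf EU(X_n)$;*
- *$E[Y\hat X]\le\sup_nE[YX_n]$ for all $Y\in M^\Psi_+$.*

*Proof.* Apply Fenchel's inequality at $y$ for $z\ge0$ and at $3y$ for $z<0$. This gives
$$U(z)\le V(y)+V(3y)+2yz-y|z|.$$
So $E[Z_0|X|]$ is bounded on the convex hull of $(X_n)$. For every $\varepsilon>0$ we have $U(X)^+\le V(\varepsilon Z_0)+\varepsilon Z_0|X|$. Hence the $U(X)^+$ are uniformly integrable on this hull. It follows that $E\Phi(X^-)=EU(X)^-$ is bounded there, and therefore so is $EX^-$.

Take convex combinations first for the negative parts and then for the positive parts. This yields $\tilde X_n\to\hat X>-\infty$ a.s. Fatou's lemma and concavity give the first two assertions.

For $Y\in M^\Psi_+$ and $k>0$, Young's inequality gives $Y\tilde X_n^-\le k^{-1}(\Psi(kY)+\Phi(\tilde X_n^-))$. So $(Y\tilde X_n^-)$ is uniformly integrable, and Fatou's lemma gives the third assertion. ∎

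In the rest of this section, $\mathcal N\subset M^\Psi_+$ is a convex cone containing $0$, not necessarily closed. We assume $E[Y|B|]<\infty$ for all $Y\in\mathcal N$. For $n\ge1$ and $y\in\mathbb R$, put $V_n(y)=\sup_{z\le n}(U(z)-zy)$.

**Lemma 7.** *Suppose $d_n:=\inf_{Y\in\mathcal N}E[V_n(Y)-YB]>-\infty$. Then some $X\in L^\Phi$ satisfies $EU(X)\ge d_n$ and $E[Y(X+B)]\le0$ for all $Y\in\mathcal N$.*

*Proof.* We have $0\le V_n(y)\le U(n)+n|y|+\Psi(|y|)$. So the convex functional $Y\mapsto EV_n(Y)$ is finite on $M^\Psi$ and bounded on the unit ball, hence continuous. Fenchel duality gives $X\in L^\Phi$ with
$$d_n=\inf_{Y\in M^\Psi}E[V_n(Y)+XY]+\inf_{Y\in\mathcal N}E[-Y(X+B)].$$
The second infimum is finite, so it is $0$ by homogeneity.

Enumerate the rationals as $(y_j)$. The integrable variable $\min_{j\le m}(V_n(y_j)+Xy_j)$ equals $V_n(Y)+XY$ for a bounded $Y$, so its expectation is at least $d_n$. As $m\to\infty$, it decreases to $U(X)$ on $\{X\le n\}$ and to $-\infty$ elsewhere. Monotone convergence gives $EU(X)\ge d_n$. ∎

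**Proposition 8.** *Suppose $\mathcal N$ contains a density $Z_0$ with $EV(yZ_0)<\infty$ for all $y>0$. Suppose also that $d:=\inf_{Y\in\mathcal N}E[V(Y)-YB]>-\infty$. Then there is a $(-\infty,\infty]$-valued $\hat X$ with $\hat X^-\in L^\Phi$, $EU(\hat X)=d$, and $E[Y(\hat X+B)]\le0$ for all $Y\in\mathcal N$.*

*Proof.* Let $r_n(y)=\sup_{h\ge0}(U(n+h)-U(n)-hy)$ for $y\ge0$. Then $r_n$ is nonincreasing, $0\le r_n\le V_+$, and $V\le V_n+r_n$. By (1), $r_n(y)\to0$ for $y>0$. This also holds at $y=0$ if $U$ is bounded above, and otherwise $Z_0>0$ a.s. So $Er_n(\varepsilon Z_0)\to0$ for each $\varepsilon\in(0,1)$, by dominated convergence.

Test the infimum $d$ with $(1-\varepsilon)Y+\varepsilon Z_0$, and minimize over $Y\in\mathcal N$. This gives
$$d\le(1-\varepsilon)d_n+\varepsilon E[V(Z_0)-Z_0B]+Er_n(\varepsilon Z_0).$$
Thus every $d_n$ is finite and $\liminf d_n\ge d$. Apply Lemma 6 to the variables supplied by Lemma 7. The limit $\hat X$ satisfies the constraints and $EU(\hat X)\ge d$. Equality follows from (4). ∎

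## 5. Necessity

Assume $\mathcal M\ne\emptyset$, and define
$$\mathcal C=\{X:\Omega\to(-\infty,\infty]\ :\ X^-\in L^\Phi,\ E[ZX]\le0\text{ for all }Z\in\mathcal M\}.$$
In this definition, $\mathcal M$ can be replaced by $\overline{\mathcal M}$ or by any dense subset of it. To see this, test with $X\wedge n\in L^\Phi$ and use monotone convergence. Put $s(\xi)=\sup_{X\in\mathcal C}E[\xi U(X)]$.

**Proposition 9.** *Suppose $s$ is finite on $\Xi$. Suppose that either $s(\xi)$ is attained for every $\xi\in\Xi$, or $s(\xi_n)\to s(\xi)$ whenever $\xi_n\rightsquigarrow\xi$. Then (★) holds.*

We make the problem linear by passing to the set of attainable utilities, and then use Simons' inequality [Si]. The principle that attainment forces compactness goes back to James. See [JST] for its use for risk measures.

*Proof.* Let
$$K=\{f\in L^1:\ f\le U(X)\text{ for some }X\in\mathcal C\}.$$
This set is convex, contains $0$, and satisfies $K-L^1_+\subset K$. We have $s(\xi)=\sup_{f\in K}E[\xi f]$, and attainment over $\mathcal C$ implies attainment over $K$.

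**Step 1: $K$ is closed in $L^1$, and**
$$K=\{f\in L^1:\ E[\xi f]\le s(\xi)\text{ for all }\xi\in\Xi\}. \tag{5}$$

For real $t\le U(\infty)$, let $G(t)=\inf\{z:U(z)\ge t\}\in(-\infty,\infty]$. The map $G$ is continuous and increasing, with $U(G(t))=t$ and $G(U(z))=z\wedge\bar z$. Also $\Phi(G(t)^-)=t^-$. Hence an integrable $f\le U(\infty)$ belongs to $K$ exactly when $G(f)\in\mathcal C$.

Let $f_n\in K$ converge to $f$ in $L^1$. Along a subsequence, $f_n\to f$ a.s. and $f_n\ge-g$ for some $g\in L^1_+$. Then $G(f_n)\ge G(-g)\in L^\Phi$, and Fatou's lemma gives $G(f)\in\mathcal C$. So $K$ is closed.

If $f\notin K$, some $\eta\in L^\infty$ satisfies $E[\eta f]>\sup_{h\in K}E[\eta h]$. Necessarily $\eta\ge0$. Since $s(\eta+\varepsilon)\le\sup_{h\in K}E[\eta h]+\varepsilon s(1)$, the element $\eta+\varepsilon\in\Xi$ still separates for small $\varepsilon>0$. This proves (5).

**Step 2: if $\xi_k\rightsquigarrow\xi$ and $(f_n)\subset K$ is bounded in $L^1$, then**
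$$\liminf_k\liminf_nE[\xi_kf_n]\le s(\xi). \tag{6}$$

Under the continuity hypothesis, this follows from $E[\xi_kf_n]\le s(\xi_k)$. Under attainment, we follow Oja's proof [O] of Simons' inequality. We give it in full because $K$ is unbounded.

Let $a$ be smaller than the left side of (6). Dropping finitely many terms, assume $\liminf_nE[\xi_kf_n]\ge a$ for all $k$. Let $\Gamma_m\subset\Xi$ be the set of countable convex combinations of $(\xi_k)_{k\ge m}$. Fatou's lemma for series gives $s\ge a$ on $\Gamma_1$.

Fix $\delta>0$ and set $v_0=0$. Inductively choose $\eta_{m+1}\in\Gamma_{m+1}$ with
$$s(2^mv_m+\eta_{m+1})\le\inf_{\eta\in\Gamma_{m+1}}s(2^mv_m+\eta)+\delta2^{-m-1},$$
and put $v_{m+1}=v_m+2^{-m-1}\eta_{m+1}$. Then $v=\lim v_m\in\Gamma_1$ and $2^m(v-v_m)\in\Gamma_{m+1}$. Therefore
$$s(2^{m+1}v_{m+1}-2^mv_m)=s(2^mv_m+\eta_{m+1})\le2^ms(v)+\delta2^{-m-1}.$$
Let $f\in K$ attain $s(v)$. Evaluating at $f$ and summing over $m<N$ gives
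$$2^NE[v_Nf]\le(2^N-1)s(v)+\delta=2^NE[vf]-s(v)+\delta.$$
Hence
$$a\le s(v)\le E[2^N(v-v_N)f]+\delta\le\sup_{k>N}E[\xi_kf]+\delta.$$
As $N\to\infty$, the right side tends to $E[\xi f]+\delta\le s(\xi)+\delta$. This proves (6).

**Step 3: if $f_n\in K$, $\|f_n\|_1\le b$ and $f_n\to f$ a.s., then $f\in K$.**

By Fatou's lemma, $f\in L^1$. By Egorov's theorem, there are sets $A_k$ decreasing to a null set such that $f_n\to f$ uniformly off each $A_k$. For $\xi\in\Xi$ and $\delta\in(0,1)$, apply (6) to $\xi_k=\delta\xi+(1-\delta)\xi1_{A_k^c}$. This gives
$$(1-\delta)E[\xi f]-\delta b\|\xi\|_\infty\le s(\xi).$$
Let $\delta\to0$ and use (5).

**Step 4: the positive parts of any $L^1$-bounded subset of $K$ are uniformly integrable.**

Suppose not. Then there are $\varepsilon>0$, functions $f_n\in K$ with $\|f_n\|_1\le b$, and disjoint sets $A_n$ with $E[f_n1_{A_n}]\ge2\varepsilon$. By Rosenthal's lemma [DU, Lemma I.4.1], we may pass to a subsequence along which
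$$E\big[|f_n|1_{\bigcup_{j\ne n}A_j}\big]\le\varepsilon\quad\text{for all }n.$$
For $c>0$, let $\xi_k=1+c1_{\bigcup_{j\ge k}A_j}$. Then $\xi_k\rightsquigarrow1$, and $E[\xi_kf_n]\ge c\varepsilon-b$ for $n\ge k$. By (6), $s(1)\ge c\varepsilon-b$ for every $c$, a contradiction.

**Step 5: $\mathcal Q:=\overline{\mathcal M}\cap M^\Psi$ is dense in $\overline{\mathcal M}$.**

Let $C=\mathcal C\cap L^\Phi$ and $C_1=\{X\in C:E\Phi(|X|)\le1\}$. We show that $C$ is $\sigma(L^\Phi,M^\Psi)$-closed, by the usual Krein–Šmulian argument (compare [DO]). It suffices to show that $C_1$ is closed.

Let $X$ lie in the closure of $C_1$. Since $L^\infty\subset M^\Psi$ and $C_1$ is convex, $X$ lies in its $L^1$-norm closure. So some $X_n\in C_1$ converge to $X$ a.s., and $E\Phi(|X|)\le1$. For $\lambda\in(0,1]$, we have $U(\lambda X_n)\in K$ and $\|U(\lambda X_n)\|_1\le1$. Step 3 gives $U(\lambda X)\in K$, so $X\wedge(\bar z/\lambda)\in\mathcal C$. Letting $\lambda\to0$ shows $X\in C_1$.

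Next, let $\mathcal D\subset L^\Psi$ be a nonempty convex set of densities. By Hahn–Banach and subtraction of a constant, a density $Z\in L^\Psi$ lies in $\overline{\mathcal D}$ if and only if
$$E[ZX]\le0\quad\text{for all }X\in L^\Phi\text{ with }\sup_{Z'\in\mathcal D}E[Z'X]\le0. \tag{7}$$
Apply this with $\mathcal D=\mathcal M$, and note that $-L^\infty_+\subset C$. It follows that the polar of $C$ in $M^\Psi$ is $\mathbb R_+\mathcal Q$. In particular, this cone is norm closed. The bipolar theorem gives
$$C=\{X\in L^\Phi:\ E[ZX]\le0\text{ for all }Z\in\mathcal Q\}. \tag{8}$$
Since $1\notin C$, the set $\mathcal Q$ is nonempty. By (7) and (8), it is dense in $\overline{\mathcal M}$.

If $U$ is bounded above, then $\mathcal Q=\overline{\mathcal M}_\infty$ by (2), and the proof is complete. Assume from now on that $U(\infty)=\infty$.

**Step 6: for every $a\ge1$, there is a sequence in $\mathbb R_+\mathcal Q$, with norms at most $1/a$, that converges a.s. to a finite $W>0$ with $EV_+(W)<\infty$.**

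Let $\mathcal A=\{X\in C:E\Phi(X^-)\le1\}$. For $X\in\mathcal A$ we have $EU(X)^+\le s(1)+1$. By Step 4, the family $\{U(X^+):X\in\mathcal A\}$ is uniformly integrable.

Put $g_\delta(z)=\min(U(z),\delta z)$ for $z\ge0$. For every $m>0$ we have $g_\delta(z)\le\delta m+U(z)1_{\{U(z)\ge U(m)\}}$. Therefore
$$\varepsilon(\delta):=\sup_{X\in\mathcal A}Eg_\delta(X^+)\longrightarrow0\quad\text{as }\delta\to0.$$
Fix $\delta>0$ with $a\varepsilon(\delta)\le1/2$ and $a\delta\le U'(0-)$. Define $\hat U(z)=U(z/a)$ for $z\le0$, and $\hat U(z)=g_\delta(z)$ for $z\ge0$. Then $\hat U$ satisfies the standing assumptions. Its Young functions are $\Phi(\cdot/a)$ and $\Psi(a\,\cdot)$, so its Orlicz spaces are those of $U$. Write $\hat V$ and $\hat V_n$ for its conjugate and truncated conjugates.

Let $X\in C$ and $t=E\Phi(X^-/a)$. If $t<\infty$, then $X/(a(t\vee1))\in\mathcal A$, and concavity of $g_\delta$ gives
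$$E\hat U(X)=Eg_\delta(X^+)-t\le a(t\vee1)\varepsilon(\delta)-t\le1/2.$$
If $t=\infty$, then $E\hat U(X)=-\infty$.

Now apply Lemma 7 to $\hat U$, with $B=0$ and $\mathcal N=\mathbb R_+\mathcal Q$. By (8), the infimum in that lemma is at most $1/2$. So there are $Y_n\in\mathbb R_+\mathcal Q$ with $E\hat V_n(Y_n)\le1$. Since $\hat V_n\ge\Psi(a\,\cdot)$ on $\mathbb R_+$, we have $\|Y_n\|_\Psi\le1/a$.

The functions $\hat V_n$ are convex and increase to $\hat V$, so these bounds survive forward convex combinations. We may thus assume $Y_n\to W<\infty$ a.s. Fatou's lemma and monotone convergence give $E\hat V(W)\le1$. Finally, $U\le g_\delta+V(\delta)$ on $\mathbb R_+$, so $V_+\le\hat V+V(\delta)$. Hence $EV_+(W)<\infty$. Since $V_+(0)=\infty$, we have $W>0$ a.s.

**Step 7: conclusion.**

We combine these sequences by a countable mixture, in the spirit of [KS]. Let $W_k$ be given by Step 6 for $a=4^k$. Going far enough along the $k$-th sequence, we find $Y^k\in\mathbb R_+\mathcal Q$ with $\|Y^k\|_\Psi\le4^{-k}$ such that $A_k=\{Y^k<W_k/2\}$ satisfies
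$$P(A_k)\le2^{-k},\qquad E[V_+(W_{k+1})1_{A_k}]\le2^{-k}.$$
The series $Y=\sum_k2^kY^k$ converges in norm, so $Y\in\mathbb R_+\mathcal Q$.

Given $y>0$, choose $m$ with $y2^m\ge2$. For almost every $\omega$ there is a first $k\ge m$ with $\omega\notin A_k$, and then $yY(\omega)\ge W_k(\omega)$. Therefore
$$V_+(yY)\le V_+(W_m)+\sum_{k\ge m}V_+(W_{k+1})1_{A_k}\in L^1.$$
Since $Y\in M^\Psi$, (2) gives $Y/EY\in\overline{\mathcal M}_\infty$. By Remark 1, the closure of $\overline{\mathcal M}_\infty$ contains $\mathcal Q$. Step 5 now gives (★). ∎

## 6. Proofs of the theorems

Replacing $P$ by $P_\xi$ changes neither the Orlicz spaces, nor $\mathcal H$, nor the sets of measures $\mathcal M$ and $\overline{\mathcal M}$. If $1/c\le\xi\le c$, convexity gives
$$V(Y/\xi)\le V(Y/c)+V(cY). \tag{9}$$
So (★) is also unchanged, and it suffices to prove the sufficiency statements for $\xi=1$.

**Proof of Theorem 1.** Let $B\in L^\Phi$. If $H\in\mathcal H$ has expected utility greater than $-\infty$, then $(H\cdot S_T-B)^-\in L^\Phi$, so $H\cdot S_T\in\mathcal C$. Conversely, Proposition 5 dominates every $X\in\mathcal C$ by some $H\cdot S_T$ with $H\in\mathcal H$. The problems over $\mathcal H$ and over $\mathcal C$ thus have the same value, and one has a maximizer if and only if the other does.

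Proposition 9 therefore gives (c)⇒(a) and (d)⇒(a). The implication (b)⇒(c) is trivial.

Assume (a). Take $\mathcal N=\mathbb R_+\overline{\mathcal M}_\infty$, and let $d<\infty$ be the infimum in Proposition 8. By (4),
$$u(1,B)\le\inf_{Y\in\mathbb R_+\overline{\mathcal M}}E[V(Y)-YB]\le d.$$
If $d=-\infty$, there is nothing more to prove. Otherwise Proposition 8 gives $\hat X$ with $EU(\hat X)=d$, and $\hat X+B\in\mathcal C$ by (★). This proves (b) and the duality formula.

Under $P_\xi$, the same argument gives
$$\max_{f\in K}E[\xi f]=u(\xi,0)=\inf_{Y\in\mathcal N}E[\xi V(Y/\xi)].$$
Let $\xi_n\rightsquigarrow\xi$. By dominated convergence, the left formula gives $\liminf u(\xi_n,0)\ge u(\xi,0)$. The right formula and (9) give $\limsup u(\xi_n,0)\le u(\xi,0)$. This proves (d). ∎

**Proof of Theorem 2.** The assertion about (AE) follows from Remark 2. Weak duality (4) gives "≤", and settles the case where the infimum is $-\infty$. Otherwise, apply Proposition 8 with $\mathcal N=\mathbb R_+\mathcal M$, and then Proposition 5 to $\hat X+B$. This gives $H\in\mathcal H$ with $H\cdot S_T-B\ge\hat X$. Its expected utility is at least the infimum, so $H$ is optimal and equality holds. ∎

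**Proof of Theorem 3.** Choose a localizing sequence $(\tau_n)$ with $|S-S_0|\le c_n$ on $[0,\tau_n]$. For $\varphi=\sum_{n\ge1}2^{-n}(1+c_n)^{-1}1_{[0,\tau_n]}$, the process $\tilde S=\varphi\cdot S$ is bounded. Put $\mathcal K=\mathcal K(\tilde S)$. Then $\mathcal K\subset\mathcal X_b\subset\mathcal C$. An element $Y\in L^\Psi_+$ annihilates $\mathcal K$ if and only if $Y\in\mathbb R_+\mathcal M$. In particular, $\mathcal M$ is closed.

For $B\in M^\Phi$, the functional $X\mapsto EU(X-B)$ is finite, concave and continuous on $M^\Phi$. The interchange argument of Lemma 7 gives
$$\sup_{X\in M^\Phi}E[U(X-B)-XY]=E[V(Y)-YB],\qquad Y\in L^\Psi,$$
where $V=\infty$ on $(-\infty,0)$. Fenchel duality then yields the known formula (see [BeF], [BF2])
$$\sup_{k\in\mathcal K}EU(k-B)=\min_{Y\in\mathbb R_+\mathcal M}E[V(Y)-YB]=:d\in(-\infty,\infty]. \tag{10}$$

Assume (★). Then $d<\infty$, and a minimizer $Y_*$ gives (i). By (4), no element of $\mathcal X_b$, and hence none of $\mathcal X_U(B)$, has expected utility above $d$.

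Apply Lemma 6 to $X_n=k_n-B$, where $(k_n)$ is maximizing in (10). By (★), $X_*:=\hat X+B$ belongs to $\mathcal C$. Lemma 6 and (4) give $EU(\tilde X_n)\to EU(\hat X)=d$. The positive parts of $U(\tilde X_n)$ converge in $L^1$ by uniform integrability. The negative parts then converge in $L^1$ by Scheffé's lemma. So $X_*\in\mathcal X_U(B)$, which proves (ii). Equality in (4) gives (iii).

Under (NA), Proposition 5 gives $H\in\mathcal H$ with $H\cdot S_T\ge X_*$. By (4), $U(H\cdot S_T-B)=U(X_*-B)$ a.s. So $H\cdot S_T$ also satisfies (ii) and (iii). A supermartingale with equal initial and terminal expectations is a martingale, which proves (iv).

For the converse, apply (10) and (4) under $P_\xi$ with $B=0$. They show that the suprema of $E[\xi U(X)]$ over $\mathcal K$, $\mathcal X_U(0)$ and $\mathcal C$ coincide. A maximizer $X\in\mathcal X_U(0)$ has $U(X)\in L^1$, so $s(\xi)<\infty$. Moreover $U(X)\in K$, because $K$ is closed in $L^1$. Thus $s(\xi)$ is attained over $\mathcal C$, and Proposition 9 gives (★). ∎

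## 7. Examples

### 7.1 One good martingale measure is not enough

Let $U$ be bounded above, with $\limsup_{y\to\infty}\Psi(2y)/\Psi(y)=\infty$. We construct a bounded $S$ that has an equivalent martingale measure with bounded density, but violates (★).

Choose $z_k$ with $1\le z_k\le\Psi(z_k)$ and $\Psi(2z_k)\ge2^k\Psi(z_k)$. Put
$$p_k=2^{-k}/\Psi(z_k),\qquad\mu_k=z_kp_k,\qquad m_k=\sum_{j\ge k}\mu_j.$$
Let $\Omega=\{b_k,e_k:k\ge1\}$ and $N(b_k)=N(e_k)=k$. With a normalizing constant $c$, set
$$P(b_k)=cp_k,\qquad P(e_k)=\frac{c\,2^{-k}}{1+\Phi(1/m_k)}.$$
At time $T(1-2^{-k})$ it is revealed whether $b_k$ or $e_k$ occurs, and $S$ jumps by $2^{-k}(m_{k+1}1_{\{b_k\}}-\mu_k1_{\{N>k\}})$. At all other times $S$ is constant.

The martingale condition is $Q(b_k)m_{k+1}=\mu_kQ(N>k)$. So the martingale measures are exactly
$$Q(b_k)=\rho_k\mu_k,\qquad Q(e_k)=(\rho_{k-1}-\rho_k)m_k,\qquad 1/m_1=\rho_0\ge\rho_1\ge\dots\ge0.$$
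The density at $b_k$ is $\rho_kz_k/c$. If $\rho_k$ decreases strictly and fast enough, $Q$ is equivalent to $P$ with bounded density, so $Q\in\mathcal M_\infty$.

The constant sequence $\rho_k=\rho_0$ defines a measure $Q^0\in\mathcal M$, because $\sum_kp_k\Psi(z_k)<\infty$. Every $Q\in\mathcal M_\infty$ has $\rho_k\to0$, because $\sum_kp_k\Psi(2z_k)=\infty$. The variable $X=\sum_k1_{\{e_k\}}/m_k$ lies in $L^\Phi$. It satisfies $E_QX=\rho_0$ for all $Q\in\mathcal M_\infty$, whereas $E_{Q^0}X=0$. So (★) fails.

By Theorem 1, there is no optimal strategy under some $P_\xi$. Yet under $P_\xi$ there is still an equivalent martingale measure with bounded density, so the dual value function is finite everywhere.

### 7.2 Tame strategies leave a duality gap

Let $U(z)=1-e^{-z}$ and $B=0$. Then $L^\Phi$ consists of the variables with some exponential moment. Following [BC2], call $H$ tame if $\inf_tH\cdot S_t\in L^\Phi$.

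Let $P(N=n)=pe^{-n}$ for $n\ge0$, where $p=1-e^{-1}$. Put $h_n=4n^2+4n$. The price starts at $S_0=2$ and moves as follows, in its natural filtration.

- If $N=0$, then $\Delta S_1=-1$ and $S$ stops.
- If $N=n\ge1$, then $\Delta S_1=n$. Next, $\Delta S_2$ equals $1/n$ or $-1$, each with probability $1/2$. After the up move, $S$ stops.
- After the down move, $\Delta S_3=-1$ with probability $e^{-2h_n}$, and $\Delta S_3=1$ otherwise.

Thus $1\le S\le3+N\in L^\Phi$. Give sufficiently small masses $q_n>0$ to the events $\{N=n\}$ for $n\ge1$, and mass $\sum_nnq_n$ to $\{N=0\}$. Continue with the martingale transition probabilities, and normalize. This is an equivalent martingale measure with bounded density, so Theorem 2 applies.

Hold $-2$ shares in the first period and, on $\{N=n\}$, hold $4n^2$ and then $h_n$ shares. The gain $X$ equals $2$ on $\{N=0\}$. On $\{N=n\}$ with $n\ge1$ it equals $2n$, except after two down moves, where it equals $2n-2h_n$. Hence
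$$Ee^{-X}\le p\Big(e^{-2}+\tfrac32\sum_{n\ge1}e^{-3n}\Big)<0.22\,p.$$
In particular, $X^-\in L^\Phi$. Each atom of $\mathcal F_1$ carries a finite tree. So under any $Q\in\mathcal M$, the wealth process dominates $-E_Q[X^-\mid\mathcal F_t]$. By (S2), the strategy belongs to $\mathcal H$.

Now take a tame strategy with gain $X'$. Suppose it holds $-\theta$ shares in the first period and $\beta_n$ shares in the second period on $\{N=n\}$. Its wealth at time $2$ equals $-\theta n-\beta_n$ on an event of probability $pe^{-n}/2$. Tameness therefore forces $\beta_n\le Cn$ for some constant $C$. After the up move, $X'\le C-\theta n$. So $Ee^{-X'}=\infty$ if $\theta\ge1$. If $\theta<1$, the event $\{N=0\}$ gives $Ee^{-X'}\ge p/e>0.36\,p$.

The tame value is thus strictly smaller than the common value in Theorem 2.

### 7.3 The closure in Theorem 1 is needed

Take one period, a trivial $\mathcal F_0$, and $U$ unbounded above. Let $\Delta S$ be symmetric with $EU(|\Delta S|)=\infty$. The density $c/(1+|\Delta S|)$ shows that (NA) holds. Every nonzero position has expected utility $-\infty$, so condition (c) holds. But every $Y\in\mathbb R_+\mathcal M$ has $EV(Y)=\infty$, because $V(Y)\ge U(|\Delta S|)-Y|\Delta S|$.
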